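\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\UW}{UW}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Intrinsic width of mean convex boundaries]{Capillary graphs and the intrinsic width of mean convex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^n$, $n\geq3$, be a compact manifold with nonnegative scalar curvature whose boundary $Y$ has mean curvature at least $n-1$. Give $Y$ its intrinsic distance. We show that every $1$-Lipschitz map from $Y$ to a Euclidean space of any dimension lies within $1+O(n^{-1/3})$ of a map that factors through an $(n-2)$-dimensional complex. The leading constant is optimal, and no spin assumption is needed. This answers, up to a factor tending to one, a question of Gromov on the hyperspherical radius of separating hypersurfaces of $Y$. It also gives an obstruction to fill-ins in terms of Urysohn width in all dimensions. The main tool is an extension theorem for Lipschitz maps, proved with a sequence of capillary graphs.
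\end{abstract}

\maketitle

\section{Introduction}

Gromov's fill-in problem \cite[Problem A]{Gro18} asks which closed Riemannian manifolds, with given mean curvature, can bound a compact manifold with nonnegative scalar curvature. One expects that large mean curvature forces the boundary to be small. Throughout this paper we consider the following condition, for which the model is the Euclidean unit ball:
\begin{itemize}
\item[$(*)$] $(X^n,g)$, $n\geq3$, is a compact connected Riemannian manifold with scalar curvature $R\geq0$, and its non-empty boundary $Y$ has mean curvature $H\geq n-1$.
\end{itemize}
We always equip $Y$ with the distance $d_Y$ of its induced Riemannian metric. Paths through $X$ can be much shorter than paths in $Y$, so bounds on the size of $X$ do not directly bound the size of $(Y,d_Y)$.

For spin $X$, Gromov \cite{Gro18} proved that $Y$ has no strictly distance decreasing map of non-zero degree to the unit sphere $\mathbb S^{n-1}$. Wang, Wang and Zhu \cite{WWZ24} removed the spin assumption in low dimensions by means of capillary hypersurfaces; see the introduction of \cite{JW26} for later work. For $n=3$, Wu \cite{Wu24} used capillary surfaces to obtain an obstruction in terms of Urysohn width. For instance, if $Y$ is a sphere then its $1$-width is at most $4.5\pi$. Here the Urysohn width $\UW_d(Y)$ is the infimum, over continuous maps from $Y$ to simplicial complexes of dimension at most $d$, of the largest diameter of a fiber.

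In \cite[Section 2, Question 5]{Gro19}, Gromov asked for a sharp version of his estimate in one more codimension. He posed the question for domains $X\subset\R^n$.

\begin{question}\label{Que: Z}
Let $Z\subset Y$ be a closed hypersurface dividing $Y$ into two parts. Can there be a distance decreasing map of non-zero degree from $(Z,d_Y)$ to the unit sphere $\mathbb S^{n-2}$?
\end{question}

For spin $X$ satisfying $(*)$, he ruled out such maps when the target sphere has radius greater than $\frac\pi2\sqrt{n-1}$. The growth in $n$ comes from extending the map from $Z$ to $Y$, where Kirszbraun's theorem is not available.

In the same paper, Gromov conjectured that a Euclidean domain with $H\geq n-1$ can be moved into a set of dimension $n-2$ with bounded displacement, and he expected the best bound to be $1$ \cite[Conjecture 2]{Gro19}. The corresponding width conjecture for manifolds without boundary and with uniformly positive scalar curvature was recently proved in \cite{OAI1,OAI2,OAI3}, with constants depending on $n$. These statements concern distances in the $n$-manifold itself. Their counterpart in the fill-in problem is the following.

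\begin{question}\label{Que: width}
Under $(*)$, is $(Y,d_Y)$ close to a complex of dimension $n-2$? If so, at what scale?
\end{question}

Our main result answers this question for all Lipschitz images of $Y$ in Euclidean spaces, with an asymptotically optimal constant. Set
\[
D_n=\left(1+(n-1)^{-\frac13}\right)\left(1+3(n-1)^{-\frac13}\right).
\]
Then $D_n<6.1$ for all $n\geq3$, and $D_n\to1$ as $n\to\infty$.

\begin{theorem}\label{Thm: main}
Assume $(*)$. Let $k$ be any positive integer and let $\psi=(\psi_1,\dots,\psi_k):Y\to\R^k$ be a Lipschitz map with
\begin{equation}\label{Eq: HS}
\sum_{i=1}^k|\nabla^Y\psi_i|^2\leq n-1\quad\text{almost everywhere}.
\end{equation}
Then there are a finite simplicial complex $K$ with $\dim K\leq n-2$ and continuous maps $f:Y\to K$, $G:K\to\R^k$ such that $|\psi-G\circ f|<D_n$ on $Y$.
\end{theorem}

Every $1$-Lipschitz map satisfies \eqref{Eq: HS}. The inclusion $\mathbb S^{n-1}\subset\R^n$ shows that $D_n$ cannot be replaced by a number less than $1$. Because \eqref{Eq: HS} allows us to extend maps one coordinate at a time, we obtain the following result on Question \ref{Que: Z}.

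\begin{theorem}\label{Thm: Z}
Assume $(*)$, and let $Z$ be the boundary of a compact oriented smooth domain in $Y$. If there is a $1$-Lipschitz map of non-zero degree from $(Z,d_Y)$ to the round sphere $\mathbb S^{n-2}(\varrho)$, then $\varrho<D_n$.
\end{theorem}

The equator of $\mathbb S^{n-1}$ has $\varrho=1$, so the optimal bound is $1+O(n^{-1/3})$. Theorem \ref{Thm: Z} improves Gromov's constant for all $n\geq8$, and it needs no spin structure. We also obtain a bound for the Urysohn width.

\begin{theorem}\label{Thm: UW}
Assume $(*)$. Suppose that $Y$ is covered by finitely many closed balls of radius $r$, and that no point lies in more than $\mu$ of the concentric closed balls of radius $2r$. If
\[
r\geq\frac{18\log(1+\sqrt\mu)}{\sqrt{n-1}},
\]
then $\UW_{n-2}(Y)\leq4r$. In particular, if $Y$ has nonnegative Ricci curvature, then $\UW_{n-2}(Y)\leq100\sqrt{n-1}$.
\end{theorem}

\begin{remark}
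Two points are left open. We do not obtain the exact constant $1$ in Question \ref{Que: Z} for fixed $n$. We also do not prove a bound $\UW_{n-2}(Y)\leq C(n)$ free of the covering hypothesis.
\end{remark}

All three theorems rest on the next proposition. It says that the shortcuts through $X$ seen by a given map $\psi$ can be removed while the curvature conditions are kept in a weighted sense. The weighted curvatures $R(g,F)$ and $H(g,F)$ are introduced in Definition \ref{Def: weighted}.

\begin{proposition}\label{Prop: extension}
There are constants $D<D_n$ and $h>0$, depending only on $n$, with the following property. Assume $(*)$, and let $\psi:Y\to\R^k$ be a smooth map satisfying \eqref{Eq: HS}. For every $\ve>0$ there are a metric $g'\geq g$, a function $F'$ and a map $U:X\to\R^k$, all smooth, such that
\begin{itemize}
\item $R(g',F')\geq0$ on $X$ and $H(g',F')\geq h$ on $Y$;
\item $U$ is $\ve$-Lipschitz on $(X,g')$;
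\item $|U-\psi|<D$ on $Y$.
\end{itemize}
\end{proposition}

\subsection{Outline of the proof}
We extend the coordinates of $\psi$ one after another. At the $i$-th step we replace $X$ by an almost minimal graph of a function $u_i=\Lambda U_i$, where $\Lambda$ is large. On this graph $U_i$ is $\Lambda^{-1}$-Lipschitz. The contact angle of the graph with $Y\times\R$ is prescribed in terms of the error $\psi_i-U_i$ and of the errors made earlier.

The use of successive graphs to stretch a metric while fixing a weighted volume comes from \cite{OAI1}. So does the idea of paying for all losses by the total decrease of the inverse metric. The formula for the scalar curvature of a graph is a weighted form of the Schoen--Yau identity for Jang's equation \cite{SY81}. Variable contact angles were used for single capillary hypersurfaces in \cite{Gro23,Wu24,WWZ24}.

In our construction no scalar curvature is lost in the interior. Each step multiplies the boundary mean curvature by a factor at least one and subtracts a derivative of the contact angle. We choose the angles so that the product of the factors depends only on $|\psi-U|$ and blows up as $|\psi-U|\to D$. This confines $U$, and it bounds the total loss independently of $k$.

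We then double the resulting manifold and apply the width theorem of \cite{OAI2,OAI3}. The constant in that theorem does not enter $D_n$, because $U$ has arbitrarily small Lipschitz constant.

\medskip

Section \ref{Sec: extension} contains the proof of Proposition \ref{Prop: extension}. Theorem \ref{Thm: main} is proved in Section \ref{Sec: main}, and Theorems \ref{Thm: Z} and \ref{Thm: UW} in Section \ref{Sec: applications}.

\section{Extension by capillary graphs}\label{Sec: extension}

In this section $X$ is a compact manifold with boundary $Y$. For a metric $g$ on $X$, we write $N$ for the outward unit normal and $\gamma$ for the induced metric on $Y$.

\begin{definition}\label{Def: weighted}
For a smooth function $F$ on $(X,g)$, set
\[
R(g,F)=R(g)-2\Delta F-|\nabla F|^2,\qquad H(g,F)=H(g)+N(F).
\]
We also write $\Div_FV=\Div V+V(F)$ and $\Delta_F=\Div_F\nabla$.
\end{definition}

The operator $\Div_F$ depends only on the measure $e^Fd\mathrm{vol}_g$, and $H(g,F)=\Div_FN$ for any extension of $N$ of unit length.

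Given a smooth function $u$ on $X$, put
\[
W=\sqrt{1+|\nabla u|^2},\qquad P=P[u]=\frac{\nabla u}{W},\qquad p=\Div_FP.
\]
On $Y$ define a function $b$ and a tangent vector field $\xi$ by
\[
\tanh b=\langle P,N\rangle,\qquad
\xi=\frac{\nabla^Yu}{\sqrt{1+|\nabla^Yu|^2}}=(\cosh b)\,P^\top .
\]
The graph $\Gamma\subset X\times\R$ of $u$ has unit normal $\nu=(P,-w)$, where $w=1/W$. We denote its second fundamental form by $A$ and its mean curvature by $H_\Gamma=\Div P$. We call
\[
g'=g+du^2,\qquad F'=F-\log W
\]
the \emph{graph data} of $u$. Note that $e^{F'}d\mathrm{vol}_{g'}=e^Fd\mathrm{vol}_g$.

\begin{lemma}\label{Lem: formulas}
The graph data satisfy
\begin{align}
R(g',F')&\geq R(g,F)+|A|^2+p^2+2P(p),\label{Eq: R}\\
H(g',F')&=H(g,F)\cosh b-p\sinh b-\xi(b),\label{Eq: H}\\
(\gamma')^{-1}&=\gamma^{-1}-\xi\otimes\xi.\label{Eq: gamma}
\end{align}
\end{lemma}

\begin{proof}
Extend $F$ and $p$ to $X\times\R$ independently of the height, and write $\Ric_F=\Ric-\nabla^2F$. Every vertical translate of $\Gamma$ satisfies $H_\Gamma+\nu(F)=p$, and downward translation has normal speed $w$. The variation formula for the weighted mean curvature gives
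\begin{equation}\label{Eq: Jacobi}
\Delta_\Gamma w+\langle\nabla^\Gamma F,\nabla^\Gamma w\rangle+\left(|A|^2+\Ric_F(\nu,\nu)\right)w=-wP(p).
\end{equation}
By the Gauss equation,
\[
R(g',F)=R(g,F)-2\Ric_F(\nu,\nu)-|A|^2+p^2.
\]
Adding $\log w$ to $F$ changes the left-hand side by
\[
-2w^{-1}\left(\Delta_\Gamma w+\langle\nabla^\Gamma F,\nabla^\Gamma w\rangle\right)+|\nabla^\Gamma\log w|^2 .
\]
Together with \eqref{Eq: Jacobi}, this proves \eqref{Eq: R}.

Inverting a rank one perturbation gives \eqref{Eq: gamma}, and likewise $(g')^{-1}=g^{-1}-P\otimes P$. Extend $N$ with unit length, and put $\beta=\langle P,N\rangle$ and $s=\sqrt{1-\beta^2}$. Then $(N-\beta P)/s$ is a $g'$-unit extension of the $g'$-normal. Since $N-\beta P=s^2N-\beta P^\top$, we obtain
\begin{align*}
H(g',F')&=\Div_F\frac{N-\beta P}{s}\\
&=\frac{H(g,F)-\beta p-\beta N(\beta)-P^\top(\beta)}{s}+\frac{\beta}{s^3}\left(s^2N(\beta)-\beta P^\top(\beta)\right)\\
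&=\frac1s\left(H(g,F)-\beta p-\frac{P^\top(\beta)}{s^2}\right).
\end{align*}
As $1/s=\cosh b$ and $d\beta/s^2=db$, this is \eqref{Eq: H}.
\end{proof}

The next lemma produces graphs whose boundary values stay in a prescribed strip. The gradient estimate follows the maximum principle method for capillary problems (see \cite{Kor88}).

\begin{lemma}\label{Lem: existence}
Let $\phi$ and $r>0$ be smooth functions on $Y$, and set $M=\max(|\phi|+r)$. Let $\mathbf b(y,z)$ be smooth on $\{|z-\phi(y)|<r(y)\}$. Suppose that $\partial_z\mathbf b\leq0$ and that $\mathbf b(y,\phi+sr)\to\mp\infty$ uniformly in $y$ as $s\to\pm1$. If the constants $c\geq0$ and $\delta>0$ satisfy
\[
c+\delta M<\min_YH(g,F),
\]
then there is a smooth function $u$ on $X$ with $|u-\phi|<r$ on $Y$ and
\[
p=c+\delta u\ \text{ on }X,\qquad b=\mathbf b(y,u)\ \text{ on }Y.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Barriers and truncation.}
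Let $d$ be the distance to $Y$. Extend $\phi$ and $r$ to a collar so that they are constant along normal geodesics. As $\kappa\to\infty$, the fields $P[\phi+sr\pm\kappa d]$ converge to $\pm\nabla d$ in $C^1$, uniformly for $|s|\leq1$. On $Y$ we have $\Div_F\nabla d=-H(g,F)$. Hence we can fix $\kappa$ so large that, for $|s|\leq 1$,
\begin{equation}\label{Eq: barrier}
\mp\Div_FP[\phi+sr\pm\kappa d]>c+\delta M\quad\text{on }\mathcal C=\{\kappa d\leq2M+c/\delta\}.
\end{equation}
Choose $s_0\in(0,1)$ with $\mp\sinh\mathbf b(y,\phi\pm s_0r)>\kappa$. Take a smooth nondecreasing function $\chi$ on $\R$ that is the identity on $[-s_0,s_0]$ and has values in a compact subset of $(-1,1)$. Define
\[
\beta(y,\phi+sr)=\tanh\mathbf b(y,\phi+\chi(s)r),\qquad s\in\R.
\]
For $\tau\in[0,1]$ consider the problem
\begin{equation}\label{Eq: tau}
\Div_FP[u]=\tau c+\delta u\ \text{ on }X,\qquad\langle P[u],N\rangle=\tau\beta(y,u)\ \text{ on }Y.
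\end{equation}
For $\tau=0$ the only solution is $u=0$. For $\tau>0$, looking at the extrema of $u$ gives
\begin{equation}\label{Eq: height}
-M-c/\delta\leq u\leq M,
\end{equation}
because $\beta<0$ for $z\geq M$ and $\beta>0$ for $z\leq-M$.

\medskip

\textbf{Step 2. Gradient estimate.}
In this step constants are independent of $\tau$ and of the solution $u$. We write $\beta$ for $\tau\beta$. Extend $\beta N$ to a smooth horizontal vector field $V(x,z)$ on $X\times\R$ with $|V|\leq1-c_0$ for some $c_0>0$. On $\Gamma$ put
\[
\zeta=1-\langle V,\nu\rangle\in[c_0,2],\qquad v=W\zeta=W-\langle V,\nabla u\rangle .
\]
Let $\bar d$ be a smooth function on $X$ that equals $d$ near $Y$. We will bound $ve^{L\bar d}$ for a suitable constant $L$.

Along $Y$ the vector $\hat N=N-\beta P$ points outward, and $\hat N(u)=\beta/W$. Since $P-V=P^\top$ there,
\[
\hat N(v)=\nabla^2u(P^\top,\hat N)+O(W)=W\langle\nabla_{P^\top}P,N\rangle+O(W).
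\]
Differentiating the boundary condition, we find
\[
\langle\nabla_{P^\top}P,N\rangle=\partial_z\beta\cdot P^\top(u)+O(1)\leq C.
\]
Thus $\hat N(\log v)\leq C$, while $\hat N(\bar d)=-(1-\beta^2)\leq-c_0$. For large $L$, the maximum of $ve^{L\bar d}$ is therefore attained in the interior.

Let $\mathcal L=\Delta_\Gamma+\langle\nabla^\Gamma F,\nabla^\Gamma\,\cdot\,\rangle+|A|^2$. Since $wP(p)=\delta(1-w^2)$, equation \eqref{Eq: Jacobi} gives $\mathcal Lw\leq-\delta+Cw$. The function $H_\Gamma=\tau c+\delta u-\nu(F)$ is bounded, and its gradient on $\Gamma$ is $O(1+|A|)$. By the Codazzi equation,
\[
\Delta_\Gamma\langle V,\nu\rangle=-|A|^2\langle V,\nu\rangle+O(1+|A|).
\]
Also $|\nabla^\Gamma\zeta|=O(1+|A|)$ and $\Delta_\Gamma\bar d=O(1)$. Hence $\tilde\zeta=e^{L\bar d}\zeta$ satisfies
\[
\mathcal L\tilde\zeta\geq e^{L\bar d}\left(|A|^2-C(1+|A|)\right)\geq-C.
\]
Let $1/\theta$ be the maximum of $ve^{L\bar d}=\tilde\zeta/w$. The function $w-\theta\tilde\zeta$ has an interior minimum equal to zero. At that point
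\[
0\leq\mathcal L(w-\theta\tilde\zeta)\leq-\delta+C\theta.
\]
So $\theta\geq\delta/C$, which bounds $W$.

\medskip

\textbf{Step 3. Existence and confinement.}
By Steps 1 and 2, \eqref{Eq: tau} is a uniformly elliptic conormal problem along its solutions. The H\"older gradient estimate \cite[Chapter 10]{LU68} and Schauder theory \cite[Section 6.7]{GT01} give estimates of all orders up to the boundary. The linearization is invertible because $\delta>0$ and $\partial_z\beta\leq0$. The continuity method yields a smooth solution $u$ for $\tau=1$, and $|p|\leq c+\delta M$ by \eqref{Eq: height}.

Suppose that $u-(\phi+s_0r+\kappa d)$ has a positive maximum on $\mathcal C$. By \eqref{Eq: height} it is not attained on the inner boundary of $\mathcal C$. By \eqref{Eq: barrier} and ellipticity it is not attained in the interior. At a maximum on $Y$ we have $N(u)\geq-\kappa$, so
\[
\sinh b=\frac{N(u)}{\sqrt{1+|\nabla^Yu|^2}}\geq-\kappa .
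\]
But $u>\phi+s_0r$ there, which forces $\sinh b<-\kappa$. This contradiction shows that $u\leq\phi+s_0r$ on $Y$. In the same way $u\geq\phi-s_0r$ on $Y$. Thus the truncation has no effect on $u$.
\end{proof}

We now choose the contact angle. For $\eta\in(0,1]$ and $t\geq0$ let
\[
\sigma(t)=\frac{t^3}{(t+\eta)^2}.
\]
For $a^2<t$, define $B(a,t)$ to be the number with the same sign as $a$ such that
\begin{equation}\label{Eq: B}
\cosh^2B(a,t)=\frac{\sigma(t)}{\sigma(t-a^2)}.
\end{equation}

\begin{lemma}\label{Lem: angle}
The function $B$ is smooth, $\partial_aB>0$, and $B\to\pm\infty$ as $a\to\pm\sqrt t$, locally uniformly in $t>0$. If $a^2\leq\eta/6$ and $s=t-a^2$, then
\[
\sqrt{\sigma(s)}\,\partial_aB\leq\left(1+\frac{6a^2}{\eta}\right)^{\frac32},\qquad
\sqrt{\sigma(s)}\,|\partial_tB|\leq\frac{3|a|}{2(s+\eta)}.
\]
\end{lemma}

\begin{proof}
We have
\[
\sigma'=\frac{t^2(t+3\eta)}{(t+\eta)^3}\leq1,\qquad
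\sigma''=\frac{6\eta^2t}{(t+\eta)^4}\geq0,\qquad
\lambda:=\frac{\sigma'}{\sigma}=\frac3t-\frac2{t+\eta}.
\]
Let $q=\int_0^1\sigma'(t-\theta a^2)\,d\theta$. Then $\tanh B=a\sqrt{q/\sigma(t)}$, so $B$ is smooth. The limits follow from $\sigma(0)=0$. Differentiating \eqref{Eq: B} gives
\[
\partial_aB=\lambda(s)\sqrt{\frac{\sigma(t)}q},\qquad
|\partial_tB|=\frac{\lambda(s)-\lambda(t)}{2|a|}\sqrt{\frac{\sigma(t)}q}.
\]
By convexity, $q\geq\sigma'(s)$ and $q\geq\sigma(t)/t$. Since $0\leq\lambda(s)-\lambda(t)\leq3a^2/(st)$,
\[
\sqrt{\sigma(s)}\,|\partial_tB|\leq\frac{s^{3/2}}{s+\eta}\cdot\frac{3|a|}{2st}\cdot\sqrt t\leq\frac{3|a|}{2(s+\eta)}.
\]
If $s\geq\eta/6$, we use $q\geq\sigma'(s)$ to get
\[
\sqrt{\sigma(s)}\,\partial_aB\leq\sqrt{\frac{\sigma'(s)\sigma(t)}{\sigma(s)}}\leq\left(\frac ts\right)^{\frac32}\leq\left(1+\frac{6a^2}\eta\right)^{\frac32}.
\]
If $s\leq\eta/6$, then $t\leq\eta/3$, and $q\geq\sigma(t)/t$ gives
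\[
\sqrt{\sigma(s)}\,\partial_aB\leq\frac{\sqrt{st}\,(s+3\eta)}{(s+\eta)^2}\leq\frac{3t}\eta\leq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: extension}]
\textbf{Step 1. Normalization.}
Put
\[
m=n-1,\qquad\eta=m^{-\frac13},\qquad E=m+3\sqrt{\frac{m}{\eta(1+\eta)}} .
\]
Then $(1+\eta)E/m<D_n$, and we fix $D$ strictly between these two numbers. Replace $g$ by $D^{-2}g$ and $\psi$ by $\psi/D$. Condition \eqref{Eq: HS} is unchanged, $H\geq mD$, and our aim becomes $|U-\psi|<1$. In this normalization we define $h>0$ by
\[
4h=\frac{mD}{1+\eta}-E .
\]
Choose $\alpha>0$ with $\alpha^2\leq\eta/6$ such that $\Theta=(1+6\alpha^2/\eta)^{3/2}$ satisfies $\Theta E\leq E+h$.

We may assume that $|\psi_i|\leq\alpha/2$ for every $i$. Indeed, we can compose $\psi$ with the linear isometric embedding $x\mapsto J^{-1/2}(x,\dots,x)$ of $\R^k$ into $\R^{kJ}$ for large $J$, and project $U$ back orthogonally at the end. We keep the letter $k$ for the new dimension. Finally, choose
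\[
\Lambda\geq\max\left\{\frac1\ve,\ \frac{3k^{3/2}}{\eta h}\right\},\qquad\delta=\frac{h}{3k\Lambda}.
\]

\medskip

\textbf{Step 2. Construction of the graphs.}
Start with $(g_0,F_0)=(g,0)$ and $t_0=1$. Suppose that we have constructed $(g_{i-1},F_{i-1})$ and a smooth function $t_{i-1}:Y\to(0,1]$, with $H(g_{i-1},F_{i-1})\geq h$. Apply Lemma \ref{Lem: existence} to these data with $c=0$ and
\[
\phi=\Lambda\psi_i,\qquad r=\Lambda\sqrt{t_{i-1}},\qquad
\mathbf b(y,z)=B\left(\psi_i(y)-\frac z\Lambda,\ t_{i-1}(y)\right).
\]
This is allowed because $\delta M\leq2\delta\Lambda<h$. Let $u_i$ be the solution, $(g_i,F_i)$ its graph data, and $p_i,b_i,\xi_i$ the associated quantities. Set
\[
U_i=u_i/\Lambda,\qquad a_i=\psi_i-U_i|_Y,\qquad t_i=t_{i-1}-a_i^2 .
\]
Lemma \ref{Lem: existence} gives $t_i>0$. Since $P[u_i](p_i)=\delta P[u_i](u_i)\geq0$, inequality \eqref{Eq: R} gives $R(g_i,F_i)\geq0$.

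A positive maximum of $u_i$ must lie on $Y$. There $b_i\geq0$, and so $U_i\leq\psi_i$. The same reasoning applies to a negative minimum. Therefore
\begin{equation}\label{Eq: small}
|U_i|\leq\alpha/2,\qquad|a_i|\leq\alpha,\qquad|p_i|\leq\delta\Lambda .
\end{equation}

\medskip

\textbf{Step 3. The mean curvature stays above $h$.}
Suppose that $j\leq k$ steps have been carried out. We show that $H(g_j,F_j)\geq h$, so that the construction continues. Let
\[
Q_i=\sqrt{\sigma(t_i)}\,H(g_i,F_i).
\]
Then $Q_0\geq mD/(1+\eta)=E+4h$. By \eqref{Eq: B} we have $\sqrt{\sigma(t_i)}\cosh b_i=\sqrt{\sigma(t_{i-1})}\leq1$. Thus \eqref{Eq: H} and \eqref{Eq: small} give
\[
Q_{i-1}-Q_i\leq\delta\Lambda+\sqrt{\sigma(t_i)}\,\bigl(\partial_aB\cdot\xi_i(a_i)+\partial_tB\cdot\xi_i(t_{i-1})\bigr),
\]
where the derivatives of $B$ are taken at $(a_i,t_{i-1})$.

Since $\xi_i(u_i)\geq0$, we have $\xi_i(a_i)\leq|\xi_i(\psi_i)|$. For $l<i$ we have $|\xi_i(u_l)|\leq1$, because $\gamma_{i-1}\geq du_l^2$ and $|\xi_i|_{\gamma_{i-1}}\leq1$. As $\sum_{l<i}a_l^2<1$, it follows that
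\[
|\xi_i(t_{i-1})|=2\Bigl|\sum_{l<i}a_l\,\xi_i(a_l)\Bigr|\leq2\left(|d\psi(\xi_i)|+\frac{\sqrt k}\Lambda\right).
\]
Lemma \ref{Lem: angle} now yields
\begin{equation}\label{Eq: loss}
Q_{i-1}-Q_i\leq\Theta|\xi_i(\psi_i)|+\frac{3|a_i|}{t_i+\eta}\,|d\psi(\xi_i)|+\frac{3\sqrt k}{\eta\Lambda}+\delta\Lambda .
\end{equation}
By \eqref{Eq: gamma}, $\sum_{i\leq j}\xi_i\otimes\xi_i=\gamma_0^{-1}-\gamma_j^{-1}\leq\gamma_0^{-1}$. Pairing this with $\gamma_0$ and with $\sum_l d\psi_l^2$, and using \eqref{Eq: HS}, we get
\[
\sum_{i\leq j}|\xi_i|^2_{\gamma_0}\leq m,\qquad\sum_{i\leq j}|d\psi(\xi_i)|^2\leq m.
\]
The first bound and \eqref{Eq: HS} imply $\sum_{i\leq j}|\xi_i(\psi_i)|\leq m$. Moreover,
\[
\sum_{i\leq j}\frac{a_i^2}{(t_i+\eta)^2}\leq\left(1+\frac{\alpha^2}\eta\right)\sum_{i\leq j}\left(\frac1{t_i+\eta}-\frac1{t_{i-1}+\eta}\right)\leq\frac{\Theta^2}{\eta(1+\eta)}.
\]
Summing \eqref{Eq: loss} and applying the Cauchy--Schwarz inequality, we obtain
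\[
Q_0-Q_j\leq\Theta E+\frac{3k^{3/2}}{\eta\Lambda}+k\delta\Lambda\leq E+3h .
\]
Hence $Q_j\geq h$. Since $\sigma(t_j)\leq1$, we conclude that $H(g_j,F_j)\geq h$.

\medskip

Take $(g',F')=(g_k,F_k)$ and $U=(U_1,\dots,U_k)$. Then $g'=g+\Lambda^2\sum_i dU_i^2$, so $U$ is $\Lambda^{-1}$-Lipschitz. On $Y$ we have $|U-\psi|^2=1-t_k<1$. Undoing the normalization, which replaces $h$ by $h/D$, finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{Thm: main}}\label{Sec: main}

We use the following width theorem. It is proved in the preprint \cite{OAI2} for $n\geq4$, building on \cite{OAI1}, and in the preprint \cite{OAI3} for $n=3$. We only need it for closed manifolds.

\begin{theorem}[\cite{OAI2,OAI3}]\label{Thm: spectral}
For each $n\geq3$ there is a constant $C_n$ such that the following holds. If a closed connected Riemannian $n$-manifold satisfies $-4\Delta+R\geq\lambda>0$ in the sense of quadratic forms, then it has a continuous map to a simplicial complex of dimension at most $n-2$ whose fibers have diameter at most $C_n/\sqrt\lambda$.
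\end{theorem}

The hypothesis holds whenever $R(g,F)\geq\lambda$ for some smooth $F$, since the positive function $e^{F/2}$ satisfies $(-4\Delta+R)e^{F/2}=R(g,F)e^{F/2}$. We deduce a bound for the boundary in the distance of $X$.

\begin{lemma}\label{Lem: extrinsic}
Let $X^n$ be compact and connected, with $R(g,F)\geq0$ and with $H(g,F)\geq h>0$ on its non-empty boundary $Y$. Then there is a continuous map from $Y$ to a finite simplicial complex of dimension at most $n-2$ whose fibers have diameter at most $18C_n/h$ in $(X,g)$.
\end{lemma}

\begin{proof}
By scaling we may take $h=6$.

\medskip

\textbf{Step 1. Making the curvature uniformly positive.}
Let $v\geq0$ solve $\Delta_Fv=-1$ with $v=0$ on $Y$. Adding $2\log(1+\ve v)$ to $F$ increases $R(g,F)$ by $4\ve/(1+\ve v)$ and changes $H(g,F)$ by $2\ve N(v)$. We may therefore assume that $R(g,F)\geq\ve_0^2$ for some $\ve_0\in(0,1)$, and that $H(g,F)\geq5$.

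Apply Lemma \ref{Lem: existence} with $\phi=0$, $r=1$, $\mathbf b=-\operatorname{artanh}z$, $c=3$ and a small $\delta\in(0,1)$. Then $p=3+\delta u$ lies in $(2,4)$ on $Y$, and $\xi(b)\leq0$. By Lemma \ref{Lem: formulas} the graph data satisfy
\[
R(g',F')\geq\ve_0^2+p^2+|A|^2,\qquad H(g',F')\geq1 .
\]
Fix, independently of $\delta$, a smooth function $\chi:\R\to[\log\ve_0,0]$ equal to $\log\ve_0$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
\[
\omega=\chi(p),\qquad\hat g=e^{2\omega}g',\qquad\hat F=F'-(n-2)\omega .
\]
The conformal change formula reads
\[
e^{2\omega}R(\hat g,\hat F)=R(g',F')-2\Delta_{g'}\omega-(n-2)|d\omega|^2_{g'} .
\]
Where $p\leq1$, this gives $R(\hat g,\hat F)\geq1$. We have $|du|_{g'}\leq1$ and $|\Delta_{g'}u|=w|H_\Gamma|\leq\sqrt n|A|$. So where $p\geq1$, the right-hand side is at least
\[
1+|A|^2-C\delta(1+|A|),
\]
with $C$ depending only on $n$ and $\chi$. Fix $\delta$ so small that this is at least $1/2$ and that $1/\delta-1>3C_n$. Since $\omega\leq0$, we obtain
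\[
R(\hat g,\hat F)\geq\tfrac12,\qquad H(\hat g,\hat F)\geq1 .
\]
On $\{u>-1/\delta\}$ we have $\hat g=g+du^2$. A path starting on $Y$ needs $\hat g$-length at least $1/\delta-1$ to leave this set. Hence, for $y,y'\in Y$,
\begin{equation}\label{Eq: distances}
d_{\hat g}(y,y')\leq3C_n\quad\Longrightarrow\quad d_g(y,y')\leq3C_n .
\end{equation}

\medskip

\textbf{Step 2. Doubling.}
We use a weighted form of the doubling construction of Gromov and Lawson \cite{GL80}. Near $Y$ write $\hat g=dt^2+\gamma_t$ and $\hat F=F_t$, where $t$ is the distance to $Y$. Let $A_t$ be the second fundamental form of the level sets, and let $\mathfrak h=\Div_{\hat F}\partial_t$. Then
\begin{equation}\label{Eq: collar}
R(\hat g,\hat F)=R(\gamma_t,F_t)-|A_t|^2-\mathfrak h^2-2\partial_t\mathfrak h,
\end{equation}
and $\mathfrak h\leq-1/2$ for small $t$. For small $\ell>0$, let $\rho$ be the smooth even function with
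\[
\rho(t)=|t|\ \text{ for }|t|\geq\ell,\qquad
\rho'(t)=\tanh\left(\tan\frac{\pi t}{2\ell}\right)\ \text{ for }|t|<\ell .
\]
On $(-\ell,\ell)$ we have $0<\rho\leq\ell$ and $\rho''\geq(1-\rho'^2)/\ell$.

On the double of $X$, use $\tilde g=dt^2+\gamma_{\rho(t)}$ and $\tilde F=F_{\rho(t)}$ for $|t|<\ell$, and $(\hat g,\hat F)$ elsewhere. These data are smooth. Applying \eqref{Eq: collar} to both pairs gives
\[
R(\tilde g,\tilde F)=\rho'^2R(\hat g,\hat F)+(1-\rho'^2)R(\gamma_\rho,F_\rho)-2\rho''\mathfrak h,
\]
where the curvatures on the right are evaluated at level $\rho(t)$. For small $\ell$ this is at least $1/2$, and the folding map from the double to $(X,\hat g)$ is $2$-Lipschitz.

Apply Theorem \ref{Thm: spectral} to the double and restrict the resulting map to $Y$. The image is compact, so it lies in a finite subcomplex. Two points of a fiber have $\hat g$-distance at most $2\sqrt2\,C_n\leq3C_n$. The lemma follows from \eqref{Eq: distances}.
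\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Let $D$ and $h$ be given by Proposition \ref{Prop: extension}, and put $\theta=(D_n-D)/2$. By mollifying $\psi$ and multiplying by a constant slightly less than $1$, we find a smooth map $\bar\psi$ that satisfies \eqref{Eq: HS} and $|\bar\psi-\psi|<\theta$.

Apply Proposition \ref{Prop: extension} to $\bar\psi$ with $\ve<\theta h/(18C_n)$, obtaining $(g',F')$ and $U$. Lemma \ref{Lem: extrinsic}, applied to $(g',F')$, gives a map $f:Y\to K$ with $\dim K\leq n-2$ such that $U$ sends each fiber to a set of diameter less than $\theta$. By compactness, after subdividing $K$ the same holds for the preimage of the open star of each vertex.

For each vertex $v$, let $G(v)$ be the value of $U$ at some point of this preimage, or $0$ if the preimage is empty. Extend $G$ affinely over the simplices. Then $G(f(y))$ is a convex combination of points at distance less than $\theta$ from $U(y)$. Therefore
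\[
|\psi-G\circ f|\leq|\psi-\bar\psi|+|\bar\psi-U|+|U-G\circ f|<D+2\theta=D_n .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{Thm: Z} and \ref{Thm: UW}}\label{Sec: applications}

\begin{proof}[Proof of Theorem \ref{Thm: Z}]
Let $\Phi:Z\to\mathbb S^{n-2}(\varrho)\subset\R^{n-1}$ be the given map, and suppose that $\varrho\geq D_n$. Each of the $n-1$ coordinates of $\Phi$ is $1$-Lipschitz for $d_Y$, so it extends to a $1$-Lipschitz function on $Y$ by McShane's theorem. The resulting map $\psi:Y\to\R^{n-1}$ satisfies \eqref{Eq: HS}. Let $K$, $f$ and $G$ be given by Theorem \ref{Thm: main}.

On $Z$ we have $|\Phi-G\circ f|<\varrho$, so $G\circ f|_Z$ is homotopic to $\Phi$ in $\R^{n-1}\setminus\{0\}$. After subdividing $K$, there is a subcomplex $K_0\supset f(Z)$ on which $G$ does not vanish. Since $\dim K\leq n-2$, we have $H_{n-1}(K,K_0)=0$, and hence $H_{n-2}(K_0)\to H_{n-2}(K)$ is injective. The class $f_*[Z]$ vanishes in $K$ because $Z$ bounds in $Y$. It therefore vanishes in $K_0$. Thus $\deg\Phi=0$, a contradiction.
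\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: UW}]
Let $y_1,\dots,y_k$ be the centers of the balls. Put $\kappa=r^{-1}\log(1+\sqrt\mu)$ and
\[
\chi_i=\max\left\{e^{\kappa(2r-d_Y(y_i,\cdot))}-1,\ 0\right\},\qquad\chi=(\chi_1,\dots,\chi_k).
\]
The balls of radius $r$ cover $Y$, so $|\chi|\geq\sqrt\mu$. At almost every point at most $\mu$ of the gradients $\nabla\chi_i$ are non-zero, and $|\nabla\chi_i|\leq\kappa(\chi_i+1)$. Hence
\[
\Bigl(\sum_i|\nabla\chi_i|^2\Bigr)^{\frac12}\leq\kappa\left(|\chi|+\sqrt\mu\right)\leq2\kappa|\chi| .
\]
It follows that the map
\[
\psi=\frac{\sqrt{n-1}}{2\kappa}\cdot\frac{\chi}{|\chi|}
\]
satisfies \eqref{Eq: HS}. Let $f:Y\to K$ be given by Theorem \ref{Thm: main}. If $d_Y(y,y')\geq4r$, then $\chi(y)$ and $\chi(y')$ are orthogonal, and so
\[
|\psi(y)-\psi(y')|=\frac{\sqrt{n-1}}{\sqrt2\,\kappa}\geq\frac{18}{\sqrt2}>2D_n .
\]
Such points cannot lie in the same fiber of $f$. Thus $\UW_{n-2}(Y)\leq4r$.

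If $Y$ has nonnegative Ricci curvature, take $r=25\sqrt{n-1}$ and let $\{y_i\}$ be a maximal $r$-separated set. By the Bishop--Gromov inequality we can take $\mu=9^{n-1}$. The hypothesis on $r$ holds because
\[
18\log(1+3^{n-1})\leq18(n-1)\log4<25(n-1).\qedhere
\]
\end{proof}

\end{document}
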